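# Associativity Implies Concurrency: Exact Conditions for Compositional Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behr, Harmer and Krivine derived the concurrency and associativity theorems of categorical rewriting from five axioms on a double category. We replace these sufficient conditions by necessary and sufficient ones. For monic matches, convolution of rules is associative precisely when every square out of a horizontal composite has a connected category of decompositions. For arbitrary matches, we find the exact weakening of their decomposition axiom that associativity requires. In both cases, associativity for three rules implies coherent associativity for any number. With monic matches and their remaining axioms, the associativity theorem is equivalent to the concurrency theorem. For finitary Double-Pushout and Sesqui-Pushout semantics, associativity of the rule algebra alone forces concurrency. Counterexamples show that the main hypotheses are needed, and every 2-Segal set is shown to arise from rule composition.

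## 1. Introduction

This paper determines when the composition of rewriting rules in a double category is associative. Existing theorems assume that a derivation along a composite rule can be decomposed, and deduce associativity. We prove converses, and identify how much decomposition is really needed.

### 1.1. Compositional rewriting

Behr, Harmer and Krivine [1] describe a rewriting semantics by a double category $\mathbb D$. Its horizontal morphisms are rules, its vertical morphisms are matches, and its squares are direct derivations. They call $\mathbb D$ a *compositional rewriting double category* (crDC) if:

- (i) $\mathbb D_0$ has multi-sums;
- (ii) $\mathbb D_0$ and $\mathbb D_1$ have pullbacks;
- (iii) horizontal composition is an isoglobular residual opfibration;
- (iv) the source functor $S$ is a strong multi-opfibration;
- (v) the target functor $T$ is a residual multi-opfibration.

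Their main result is that every crDC satisfies two theorems. The *concurrency theorem* identifies two-step derivations with one-step derivations along composite rules. The *associativity theorem* identifies the two ways of composing three rules.

Behr, Melliès and Zeilberger [2] later expressed rule composition as a convolution product, which exists on every double category. They proved it associative under a cylindrical decomposition property. Carlson and Thompson [3] give a related sufficient condition for virtual double categories. To our knowledge, no exact condition was known.

### 1.2. Exact conditions

We call $\mathbb D$ *replete* if rules can be transported along isomorphisms of their input and output objects. All eight semantics studied in [1] are replete and have monic matches. The other terms below are defined in Section 2.

**Main Theorem.** *Let $\mathbb D$ be a replete double category.*

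**(A)** *Suppose that matches are monic. Then convolution is associative for triples iff it is coherently associative in all arities, iff $\mathbb D$ has connected decompositions. None of (i)–(v) is assumed.*

**(B)** *Suppose that (i), (iv) and (v) hold, with arbitrary matches. Then convolution is associative for triples iff it is coherently associative in all arities, iff every square that embeds a composite rule into a further rule composition decomposes uniquely up to isomorphism.*

**(C)** *Under the hypotheses of both (A) and (B), the associativity theorem, the concurrency theorem and axiom (iii) are equivalent.*

These are Theorems 3.2, 3.5 and 3.6. One might hope for (A) with no hypothesis on matches. This is false: for each $n\ge4$ there is a replete double category that is associative in every arity below $n$, but not in arity $n$.

### Outline of the paper

Section 2 sets up rule compositions, decompositions and convolution. Section 3 proves the Main Theorem and its analogue for rule algebras. Section 4 treats the standard semantics and tests both the hypotheses and the conclusion. Section 5 discusses related work. Two auxiliary proofs are in the appendix.

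## 2. On rule compositions and decompositions

### 2.1. Double categories

A double category $\mathbb D$ has a category $\mathbb D_0$ of objects and *matches*, a category $\mathbb D_1$ of *rules* and *squares*, and functors $S,T:\mathbb D_1\to\mathbb D_0$ and $U:\mathbb D_0\to\mathbb D_1$. We write $b\diamond a$ for the horizontal composite, defined when $Sb=Ta$, and use juxtaposition for vertical composition. Associators and unitors are suppressed, as the strictification theorem permits [10, Thm. 7.5]. We work in a universe in which $\mathbb D$ is small.

Let $\mathbb D_n$ be the category of composable chains $s=(s_n,\dots,s_1)$. Put $Ss=Ss_1$ and $c(s)=s_n\diamond\dots\diamond s_1$. A square $\rho$ is *globular* if $S\rho$ and $T\rho$ are identities.

- $\mathbb D$ is *replete* if, for every rule $r$ and isomorphisms $f$ out of $Sr$ and $g$ out of $Tr$, some invertible square $\theta$ out of $r$ has $S\theta=f$ and $T\theta=g$. We call this *transport*.
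- $\mathbb D$ has *monic matches* if every morphism of $\mathbb D_0$ is monic. Every split epimorphism in $\mathbb D_0$ is then invertible.
- $\mathbb D$ is *finitary* if each object of $\mathbb D_0$ has finitely many subobjects. Every monic endomorphism $m$ is then invertible, since two distinct powers of $m$ represent the same subobject.

Connected categories are non-empty by convention.

### 2.2. Multi-sums and fibrational structures

Following Diers [9], call a category *multi-initial* if each of its connected components has an initial object. We use the notions of [1, §2] in the following form (see Appendix A.1).

**Definition 2.1.** A category has *multi-sums* if each category of cospans under a pair of objects is multi-initial.

Let $R:\mathbf E\to\mathbf B$ be a functor, and let $f:Re\to b$. The category $\mathrm{Lift}_R(e,f)$ consists of pairs $(\alpha:e\to e',\ g:b\to Re')$ with $gf=R\alpha$. A morphism $(\alpha,g)\to(\alpha',g')$ is a $\tau$ with $\tau\alpha=\alpha'$ and $(R\tau)g=g'$. We call $R$

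- a *residual multi-opfibration* if all these categories are multi-initial; the component $g$ of an initial object is its *residue*;
- a *multi-opfibration* if, in addition, the residues can be chosen to be identities;
- a *strong multi-opfibration* if, in addition, every object $(\alpha,1)$ is initial in its component.

Axiom (iii) says that, for $c:\mathbb D_2\to\mathbb D_1$, each $\mathrm{Lift}_c(s,\alpha)$ has an initial object whose residue is a globular isomorphism.

**Lemma 2.2.** *Let $\mathbb D$ be replete and satisfy (iv). The following hold in every $\mathbb D_n$, $n\geq1$.*

- (O1) *If $S\beta=gf$, then $\beta=\beta''\beta'$ with $S\beta'=f$ and $S\beta''=g$.*
- (O2) *Any two such factorizations are related by an isomorphism $\theta$ with $S\theta=1$.*
- (O3) *If $\varphi\beta=\varphi'\beta$ and $S\varphi=S\varphi'$, then $\varphi=\varphi'$.*
- (O4) *$S$ is conservative: if $S\beta$ is invertible, so is $\beta$.*

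*Proof.* First let $n=1$. The factorizations in (O1) are the morphisms $(\beta',1)\to(\beta,g)$. One exists, and their domains are all initial in the same component. This gives (O1) and (O2). In (O3), $\varphi$ and $\varphi'$ are parallel morphisms out of $(\beta,1)$. For (O4), transport reduces us to $S\beta=1$, and then $\beta:(1,1)\to(\beta,1)$ is a morphism between initial objects.

For general $n$, treat the squares one at a time, starting at the input. The target boundary of each supplies the data for the next. In (O2), transport the next intermediate rule along $T\theta_k$ before constructing $\theta_{k+1}$. ∎

### 2.3. Rule compositions

**Definition 2.3.** Let $r=(r_n,\dots,r_1)$ be a tuple of rules, not necessarily composable. A *derivation* along $r$ is a chain $v\in\mathbb D_n$ with squares $r_k\to v_k$. Derivations, and morphisms of chains under $r$, form a category $\mathrm{Der}(r)$.

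A *composition* of $r$ is an initial object $s$ of a component of $\mathrm{Der}(r)$, and $c(s)$ is its *composite rule*. Compositions are counted up to isomorphism. The two squares of a binary composition are its *legs*. We say that $\mathbb D$ *has rule compositions* if every $\mathrm{Der}(r_2,r_1)$ is multi-initial.

Having rule compositions is the synthesis part of the concurrency theorem. To characterize it, say that *identity rules are inert* if $U$ is full and every rule receiving a square from some $U_X$ is isomorphic to some $U_Y$. This holds in Double-Pushout (DPO) and Sesqui-Pushout (SqPO) semantics.

**Proposition 2.4.**

1. *Suppose that $\mathbb D_0$ has multi-sums and that $S$ and $T$ are residual multi-opfibrations. If $S$ is a multi-opfibration, or if $\mathbb D$ is replete and finitary with monic matches, then $\mathbb D$ has rule compositions.*
2. *Suppose that $\mathbb D$ has rule compositions, monic matches and inert identity rules. Then $\mathbb D_0$ has multi-sums, and $S$ and $T$ are residual multi-opfibrations.*

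The proof is in Appendix A.2. The next lemma explains the role of monic matches.

**Lemma 2.5.** *Let $\mathbb D$ have monic matches and rule compositions.*

1. *Every $s\in\mathbb D_2$, with identity legs, is a composition of $(s_2,s_1)$.*
2. *If $S$ is conservative, every derivation of the form $(\alpha,1_e):(r,e)\to(u,e)$ is a composition.*

*Proof.* *Ad 1.* For a derivation $(\alpha_2,\alpha_1)$ along $(s_2,s_1)$, the equation $S\alpha_2=T\alpha_1$ is preserved by morphisms. By monicity it is also reflected. The derivations satisfying it form the coslice of $\mathbb D_2$ under $s$, which is therefore a component.

*Ad 2.* Let $\delta$ be the morphism to $(u,e)$ from the composition in its component. Then $\delta_1$ is a split epimorphism, so $S\delta_1$ is invertible, and hence so is $\delta_1$. Since $S\delta_2=T\delta_1$, the square $\delta_2$ is invertible too. ∎

### 2.4. Decompositions

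**Definition 2.6.** Let $s\in\mathbb D_2$ and $\alpha:c(s)\to u$. The category $\mathrm{Fac}(s,\alpha)$ consists of pairs
$$(\gamma:s\to t\ \text{in}\ \mathbb D_2,\quad \rho:c(t)\to u)\qquad\text{with}\quad\rho\,c(\gamma)=\alpha .$$
A morphism is a $\delta:t\to t'$ with $\delta\gamma=\gamma'$ and $\rho'c(\delta)=\rho$.

Such a pair is a *decomposition* if $\rho$ is globular, and a *strict* decomposition if $\rho$ is also invertible. Decompositions form the full subcategory $\mathrm{Dec}(s,\alpha)$. We say that $\mathbb D$ has *connected decompositions* if every $\mathrm{Dec}(s,\alpha)$ is connected.

**Lemma 2.7.**

1. *Axiom (iii) implies connected decompositions.*
2. *If $S$ is conservative, each $\mathrm{Dec}(s,\alpha)$ is a groupoid of strict decompositions.*

*Proof.* *Ad 1.* The initial object $(\gamma_0,g_0)$ of $\mathrm{Lift}_c(s,\alpha)$ gives a strict decomposition $(\gamma_0,g_0^{-1})$ that maps to every other strict one. An arbitrary decomposition $(\gamma,\rho)$ maps to a strict one, obtained by strictly decomposing $\rho$.

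*Ad 2.* Globular squares are invertible. A morphism $\delta$ of decompositions has $S\delta_1=1$, so $\delta_1$ and then $\delta_2$ are invertible. ∎

A *nested composite* of type $r_3(r_2r_1)$ is a composition $s$ of $(r_2,r_1)$ together with a composition $w$ of $(r_3,c(s))$. Its composite rule is $c(w)$. The type $(r_3r_2)r_1$ is defined symmetrically.

A three-step derivation $v$ determines a nested composite of each type. For the first type, take the composition $s$ that maps to $(v_2,v_1)$, and then the composition $w$ that maps to $(v_3,v_2\diamond v_1)$. Two nested composites determined by a common derivation are *partners*. This is the correspondence constructed in [1, §3.4].

**Definition 2.8.** Let $\mathbb D$ have rule compositions.

- It satisfies the *concurrency theorem* if, for each binary composition $s$, every square out of $c(s)$ has a strict decomposition, unique up to isomorphism.
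- It satisfies the *associativity theorem* if, for each triple of rules, partnership is a bijection and partners have isomorphic composite rules.

### 2.5. Convolution

Convolution [2] gives a meaning to associativity even when rule compositions do not exist. For functors $F_k:\mathbb D_1\to\mathbf{Set}$, the product $F_n*\dots*F_1$ is the left Kan extension along $c$ of $s\mapsto\prod_kF_k(s_k)$. Its elements at a rule $u$ are classes $[x;s;\omega]$, where $s\in\mathbb D_n$, $x\in\prod_kF_k(s_k)$ and $\omega:c(s)\to u$. The equivalence relation is generated by
$$[x;\,s;\,\omega\,c(\delta)]=[\delta x;\,s';\,\omega]\qquad(\delta:s\to s').\tag{1}$$

Bracketing a block of consecutive factors gives a natural *comparison map*
$$\kappa:\ [x_+,x,x_-;\,(b,s,a);\,\omega]\longmapsto[x_+,[x;s;1],x_-;\,(b,c(s),a);\,\omega].\tag{2}$$
Here $s$ is the part of the chain inside the bracket, and the chains $b$ and $a$ may be empty. Inserting several brackets, in any order, gives the same map $\kappa_\tau$ into the product with bracketing $\tau$.

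**Definition 2.9.** $\mathbb D$ is *$n$-associative* if all $\kappa_\tau$ with $n$ factors are invertible. It is *associative* if this holds for all $n\ge3$.

Convolution preserves colimits in each variable, so it suffices to test the representables $y(r)=\mathbb D_1(r,-)$. Associativity includes coherence: every sequence of associators from $\tau$ to $\tau'$ composes to $\kappa_{\tau'}\kappa_\tau^{-1}$. In particular the pentagon commutes.

**Lemma 2.10.** *If $\mathrm{Der}(r)$ is multi-initial, then*
$$y(r_n)*\dots*y(r_1)\cong\coprod_{s\text{ a composition of }r}y(c(s)).\tag{3}$$
*A 3-associative double category with rule compositions satisfies the associativity theorem.*

*Proof.* By (1), the left side is the colimit of $y(c(v))$ over $v\in\mathrm{Der}(r)^{\mathrm{op}}$. This gives (3). It also shows that the connected components of this functor are always those of $\mathrm{Der}(r)$.

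By (3), each bracketed product of three representables is a coproduct of representables indexed by nested composites. The map $\kappa$ sends the component of $v$ to the summand determined by $v$. If both comparison maps are invertible, partnership is thus a bijection, and partners have isomorphic composite rules by the Yoneda lemma. ∎

## 3. Exact conditions for compositionality

### 3.1. From decompositions to associativity

The first implication belongs in substance to [2, 3, 4]. We include a proof because we assume decompositions only in arity two.

**Proposition 3.1.** *Every double category with connected decompositions is associative.*

*Proof.* It suffices to invert (2) for blocks of length two. This covers all binary bracketings, and the others follow by refining them to binary ones.

Given $z=[x_+,[x;s;\alpha],x_-;(b,u,a);\omega]$, choose $(\gamma:s\to t,\rho)$ in $\mathrm{Dec}(s,\alpha)$. As $\rho$ is globular, $(b,t,a)$ is a chain. Put
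$$\lambda(z)=[x_+,\gamma x,x_-;\ (b,t,a);\ \omega\,(1_b\diamond\rho\diamond1_a)].$$

- A morphism $\delta$ of decompositions gives a morphism of chains $(1_b,\delta,1_a)$. By (1) and connectedness, the choice is immaterial.
- Consider the inner relation $[x;s;\alpha'c(\delta)]=[\delta x;s';\alpha']$. If $(\gamma,\rho)$ decomposes $\alpha'$, then $(\gamma\delta,\rho)$ decomposes $\alpha'c(\delta)$. The two values of $\lambda$ coincide.
- Consider the outer relation given by $(\beta,\varphi,\beta'):(b,u,a)\to(b',u',a')$. Choose $(\gamma',\rho')\in\mathrm{Dec}(t,\varphi\rho)$, so that $(\gamma'\gamma,\rho')$ decomposes $\varphi\alpha$. The outer boundaries of $\gamma'$ are those of $\varphi$. Hence $(\beta,\gamma',\beta')$ is a morphism of chains, and it identifies the two values of $\lambda$.

So $\lambda$ is well defined. The decomposition $(1,1)$ of an identity square gives $\lambda\kappa=1$. Applying (1) to $(1_b,\rho,1_a)$ and then to $\gamma$ gives $\kappa\lambda=1$. ∎

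With Proposition 2.4 and Lemmas 2.7 and 2.10, this proves the associativity theorem for every crDC. Neither axiom (ii) nor the strength condition in (iv) is used.

### 3.2. Associativity for monic matches

**Theorem 3.2.** *For a replete double category with monic matches, the following are equivalent.*

1. *$\mathbb D$ is associative.*
2. *$\mathbb D$ is 3-associative.*
3. *For every object $X$ and every $s\in\mathbb D_2$, the following comparison maps are invertible:*
$$\begin{aligned}y(U_X)*y(s_2)*y(s_1)&\to y(U_X)*\big(y(s_2)*y(s_1)\big),\\ y(s_2)*y(s_1)*y(U_X)&\to\big(y(s_2)*y(s_1)\big)*y(U_X).\end{aligned}$$
4. *$\mathbb D$ has connected decompositions.*

*Proof.* By Proposition 3.1, only $3\Rightarrow4$ remains. Fix $\alpha:c(s)\to u$. Let $\mathrm{Fac}^T(s,\alpha)$ and $\mathrm{Fac}^S(s,\alpha)$ be the full subcategories of $\mathrm{Fac}(s,\alpha)$ on which $T\rho$, respectively $S\rho$, is invertible.

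**Step 1: an invariant.** Put $X=Tu$ and $f=T\alpha$. Let $\kappa:A\to B$ be the first map in condition 3, evaluated at $u$. An element of $B$ is represented by squares
$$\varepsilon:U_X\to e,\qquad\gamma_k:s_k\to t_k,\qquad\varphi:c(t)\to v,\qquad\omega:e\diamond v\to u,$$
where $t$ and $(e,v)$ lie in $\mathbb D_2$. Representatives for $A$ are those with $\varphi=1$. Call a representative *good* if
$$S\gamma_2=T\gamma_1,\qquad(S\varepsilon)f=(T\varphi)(T\gamma_2),\tag{4}$$
$$(T\omega)(T\varepsilon)=1_X,\qquad\omega\big((\varepsilon U_f)\diamond(\varphi\,c(\gamma))\big)=\alpha.\tag{5}$$
The equations (4) ensure that the last expression is defined.

A generating relation of $B$ either leaves an equation in (4) unchanged, or postcomposes both sides with the same match. By monicity, it preserves and reflects (4). Given (4), it leaves the left sides in (5) unchanged, by the interchange law. Goodness is therefore a property of classes in $B$.

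Let $z\in B$ be the class with $\varphi=\alpha$ and all other squares identities. It is good.

**Step 2: $\mathrm{Fac}^T(s,\alpha)$ is connected.** Every representative of an element of $\kappa^{-1}(z)$ is good. Assign to it the factorization
$$\Phi(\varepsilon,\gamma_2,\gamma_1,\omega)=\Big(\big((\varepsilon U_f)\diamond\gamma_2,\ \gamma_1\big):s\to(e\diamond t_2,\ t_1),\quad\omega\Big).$$
By (5), $T\omega$ is a split epimorphism and so is invertible. Thus $\Phi$ takes values in $\mathrm{Fac}^T(s,\alpha)$. Since $\kappa$ is surjective, this category is non-empty.

A generating relation of $A$, given by a morphism of chains $(\eta,\delta_2,\delta_1)$, yields the morphism $(\eta\diamond\delta_2,\delta_1)$ between the values of $\Phi$. So $\Phi$ induces a function
$$\kappa^{-1}(z)\longrightarrow\pi_0\,\mathrm{Fac}^T(s,\alpha).$$

This function is surjective. Given $(\gamma,\rho)\in\mathrm{Fac}^T(s,\alpha)$, take the representative with $\varepsilon=U_{(T\rho)^{-1}}$ and $\omega=\rho$. Applying (1) to $(U_{T\rho},\rho)$ and then to $\gamma$ shows that $\kappa$ sends its class to $z$. Its image under $\Phi$ is $(\gamma,\rho)$. Since $\kappa$ is injective, $\mathrm{Fac}^T(s,\alpha)$ is connected.

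By symmetry, so is $\mathrm{Fac}^S(s,\alpha)$. Both statements hold for all $s$ and $\alpha$.

**Step 3: both boundaries at once.** Let $\mathbf F=\mathrm{Fac}^S(s,\alpha)\cap\mathrm{Fac}^T(s,\alpha)$, and let $p=(\gamma:s\to t,\rho)$ lie in $\mathrm{Fac}^S(s,\alpha)$. For any morphism $p\to(\gamma',\rho')$, the match $S\rho'$ is a split epimorphism, hence invertible. The comma category $p\downarrow\mathbf F$ is therefore $\mathrm{Fac}^T(t,\rho)$, which is connected by Step 2.

Thus $\mathbf F$ is final in the connected category $\mathrm{Fac}^S(s,\alpha)$, and so is connected. By transport, each object of $\mathbf F$ is isomorphic to one in its full subcategory $\mathrm{Dec}(s,\alpha)$. ∎

Together with Proposition 2.4, this gives an exact replacement for the whole list (i)–(v).

**Corollary 3.3.** *Let $\mathbb D$ be replete and finitary, with monic matches and inert identity rules. Then $\mathbb D$ has rule compositions and is associative iff $\mathbb D_0$ has multi-sums, $S$ and $T$ are residual multi-opfibrations, and decompositions are connected.* ∎

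### 3.3. Associativity for arbitrary matches

We now drop monicity and use axiom (iv). For the rest of Section 3 we assume:

> **(H)** $\mathbb D$ is replete, has rule compositions, and satisfies (iv).

By Proposition 2.4, this holds in every replete double category satisfying (i), (iv) and (v). By (O4) and Lemma 2.7, decompositions are strict and form groupoids. The following lemma computes the failure of associativity exactly.

**Lemma 3.4 (Multiplicity lemma).** *For every tuple $r$ of length $n\ge3$, the category $\mathrm{Der}(r)$ is multi-initial. For each $1\le i<n$, its compositions correspond bijectively to triples consisting of*

- *a composition $s$ of $(r_{i+1},r_i)$;*
- *a composition $w=(b,u,a)$ of $(r_n,\dots,r_{i+2},c(s),r_{i-1},\dots,r_1)$, with component $\alpha:c(s)\to u$;*
- *an isomorphism class of decompositions $d=(\gamma:s\to t,\rho)$ of $\alpha$.*

*The corresponding composition is $v_d=(b,t,a)$. The comparison map bracketing $r_{i+1}$ with $r_i$ is the projection*
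$$\coprod_{(s,w)}\pi_0\mathrm{Dec}(s,\alpha)\times y(c(w))\longrightarrow\coprod_{(s,w)}y(c(w)).\tag{6}$$

*Proof.* By induction on $n$, starting from (H), the categories of derivations of length $n-1$ are multi-initial.

Let $v\in\mathrm{Der}(r)$ and $v'=(v_{i+1},v_i)$. Let $\gamma_v:s\to v'$ be the morphism from the composition in the component of $v'$. Replace $v'$ by $c(v')$ in $v$ to obtain a derivation $\bar v$ of length $n-1$. Let $\delta:w\to\bar v$ be the morphism from the composition in its component. The pair $(s,w)$ depends only on the component of $v$, and $c(\gamma_v)=\delta_u\alpha$.

Let $d=(\gamma,\rho)$ decompose $\alpha$. By initiality of $s$ and $w$, a morphism $v_d\to v$ must agree with $\delta$ on $b$ and $a$. It amounts precisely to a morphism $\varepsilon:t\to v'$ such that
$$\varepsilon\gamma=\gamma_v,\qquad c(\varepsilon)=\delta_u\rho.\tag{7}$$

- *Some $d$ admits a solution of (7).* By (O1), factor $\gamma_v=\varepsilon\gamma$ over $(S\delta_u)(S\alpha)$. Apply (O2) to $c(\varepsilon)c(\gamma)=\delta_u\alpha$. This gives an isomorphism $\rho$ with $S\rho=1$, $\rho\,c(\gamma)=\alpha$ and $\delta_u\rho=c(\varepsilon)$. Transporting $t_2$ makes $\rho$ globular.
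- *For fixed $d$, the solution is unique.* This is (O3).
- *The class of $d$ is unique.* If $d$ and $d'$ admit solutions, (O2) gives an isomorphism $\theta:t\to t'$ with $\theta\gamma=\gamma'$ and $S\theta=1$. By (O3), $\rho'c(\theta)=\rho$.

Choose one representative of each triple. Every $v$ then receives a morphism from exactly one $v_d$, and that morphism is unique. So the $v_d$ are the initial objects of the distinct components.

Finally, under (3), $\kappa$ maps the summand $y(c(v_d))$ to $y(c(w))$ by the isomorphism induced by $1_b\diamond\rho\diamond1_a$. This gives (6). ∎

**Theorem 3.5.** *Under (H), the following are equivalent.*

1. *$\mathbb D$ is associative.*
2. *$\mathbb D$ is 3-associative.*
3. *For every binary composition $s$, each leg $\alpha:c(s)\to u$ of a further binary composition has a decomposition, unique up to isomorphism.*

*Proof.* The equivalence of 2 and 3 is (6) for $n=3$, and 1 implies 2 by definition. Assume 2 and 3.

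Apply Lemma 3.4 with $i=n-1$, so that $w=(u,a)$. The same lemma shows that horizontally composing two adjacent members of a composition yields a composition of a shorter tuple. Doing this repeatedly inside $a$ shows that $(u,c(a))$ is a binary composition with leg $\alpha$. By 3, the map (6) is invertible. Induction on $n$ now shows that $\kappa_\tau$ is invertible for the bracketing $(\cdots((F_n*F_{n-1})*F_{n-2})\cdots)*F_1$.

Any two binary bracketings are joined by elementary reassociations. The two ends of a reassociation refine a common bracketing with one ternary node, and both refinement maps are invertible by 2. So $\kappa_\tau$ is invertible for every binary $\tau$. The remaining bracketings follow by refinement. ∎

### 3.4. From associativity to concurrency

**Theorem 3.6.** *Assume (H) and monic matches. The following are equivalent: the associativity theorem; the concurrency theorem; axiom (iii); connected decompositions; associativity in all arities.*

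*Proof.* The last two conditions are equivalent by Theorem 3.2. They are equivalent to the concurrency theorem by Lemmas 2.5(1) and 2.7(2). They imply the associativity theorem by Lemma 2.10, and they follow from (iii) by Lemma 2.7(1). Two implications remain.

**The associativity theorem implies connected decompositions.** Let $\alpha:c(s)\to u$ and $X=Su$. By Lemma 2.5, $s$ and $(\alpha,1):(c(s),U_X)\to(u,U_X)$ form a nested composite $z$ of type $(s_2s_1)U_X$. By Lemma 3.4, the ternary compositions determining $z$ are the chains $(t_2,t_1,U_X)$, one for each class $d\in\pi_0\mathrm{Dec}(s,\alpha)$.

By Lemma 2.5(2), the other nested composite $z_d$ determined by this chain consists of $(t_1,U_X)$ and $(t_2,t_1\diamond U_X)$. Its leg out of $t_1\diamond U_X$ is an identity square. The decompositions of an identity square have the initial object $(1,1)$. So, by Lemma 3.4, only one ternary composition determines $z_d$, and $d\mapsto z_d$ is injective.

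The partners of $z$ are therefore in bijection with $\pi_0\mathrm{Dec}(s,\alpha)$. By assumption there is exactly one.

**Connected decompositions imply (iii).** Let $(\gamma_0:s\to t_0,\rho_0)$ decompose $\alpha$. We show that $(\gamma_0,\rho_0^{-1})$ is initial in $\mathrm{Lift}_c(s,\alpha)$.

Given an object $(\gamma:s\to t,g)$, choose $(\delta,\rho')\in\mathrm{Dec}(t_0,g\rho_0)$. Both $(\delta\gamma_0,\rho')$ and $(\gamma,1)$ decompose $c(\gamma)$, so there is an isomorphism $\theta$ from the first to the second. Then $\theta\delta\gamma_0=\gamma$ and $c(\theta\delta)\rho_0^{-1}=g$. By (O3), $\theta\delta$ is the only morphism with these properties. ∎

Often no canonical correspondence need be assumed. Suppose that each pair of rules has finitely many compositions. The *rule algebra* (cf. [7]) is the free abelian group on isomorphism classes of rules, with product
$$[r_2]\,[r_1]=\sum_{s\text{ a composition of }(r_2,r_1)}[c(s)].$$

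**Theorem 3.7.** *Assume (H). Let $\mathbb D$ be finitary with monic matches, and let each pair of rules have finitely many compositions. Suppose that every $\mathrm{Dec}(s,\alpha)$ has at most one component, or that every $\mathrm{Dec}(s,\alpha)$ has at least one. Then the rule algebra is associative iff the concurrency theorem holds.*

*Proof.* Concurrency implies associativity of the algebra by Theorem 3.6.

Conversely, fix $\alpha:c(s)\to u$ and put $X=Su$. Let $L$ and $R$ be the sets of nested composites of types $(s_2s_1)U_X$ and $s_2(s_1U_X)$ whose composite rule has input isomorphic to $X$. These sets are finite, and associativity of the algebra gives $|L|=|R|$.

For a nested composite $z$, let $m(z)$ be the number of classes of decompositions of its leg out of the inner composite rule. Counting ternary compositions in two ways, Lemma 3.4 gives
$$\sum_{z\in L}m(z)=\sum_{z\in R}m(z).$$

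Let $z\in R$, and let $\beta:c(s')\to u'$ be that leg. The composite match $X\to Sc(s')\to Su'\cong X$ is an endomorphism, hence invertible. So $S\beta$ is a split epimorphism, and $\beta$ is invertible by (O4). Transporting $s'$ gives an initial decomposition of $\beta$, whence $m(z)=1$.

It follows that $\sum_{z\in L}(m(z)-1)=0$. By hypothesis no two terms have opposite signs, so all vanish. By Lemma 2.5, $s$ and $(\alpha,1)$ form an element of $L$. Thus $\mathrm{Dec}(s,\alpha)$ is connected. ∎

## 4. Examples and counterexamples

### 4.1. DPO and SqPO semantics

**Corollary 4.1.** *Take any of the eight semantics of [1, §6.1] over a finitary category. Suppose that it forms a double category as in [1, §6.2], that (i), (iv) and (v) hold, and that each pair of rules has finitely many compositions. Then its rule algebra is associative iff the concurrency theorem holds.*

*Proof.* By Theorem 3.7, it suffices to show that decompositions are unique up to isomorphism when they exist.

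In SqPO semantics a derivation is determined by its match. Two decompositions are therefore isomorphic under $s$, and the isomorphism respects $\rho$ by (O3).

In DPO semantics, write $K_r$ for the apex of a span $r$. By the construction of horizontal composites in [1, §6.2], $K_{t_k}$ is the pushout of $K_{c(s)}\to K_u$ along the projection $K_{c(s)}\to K_{s_k}$. The middle object of $t$ is a further pushout. So $\alpha$ determines the decomposition. ∎

**Example 4.2 (Simple graphs).** Consider generic DPO rewriting of finite directed simple graphs, with edge-reflecting injective matches. By [1, §§5–6] it is a double category satisfying (i), (iv) and (v), and [1] reports that concurrency fails for it. Multi-sum elements and pushout complements are finite in number, so Corollary 4.1 applies. We give an explicit witness.

Let $s_1$ merge two vertices $a,a'$ into one vertex $j$, and let $s_2$ clone $j$ into $b,b'$. The apex of $c(s)$ is the discrete graph $\{a,a'\}\times\{b,b'\}$. Add a vertex $x$ with edges to $(a,b)$ and $(a',b')$. Taking the two pushouts defines a square $\alpha:c(s)\to u$.

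In a decomposition, $K_{t_1}$ would have edges $x\to a$ and $x\to a'$, and $K_{t_2}$ would have edges $x\to b$ and $x\to b'$. Their pullback over the graph $x\to j$ has four edges, whereas $K_u$ has two. So $\alpha$ has no decomposition, and *the rule algebra is not associative*. No alternative pairing of nested composites can restore associativity.

### 4.2. On the hypotheses

**Example 4.3 (Universal decompositions are not necessary).** Let $\mathbb D_0=(\mathbb Q,\le)$. Take one rule from $x$ to $y$ whenever $y=x$ or $y>x+1$, and one square for each possible boundary.

For $s=(x\rightharpoonup y\rightharpoonup z)$ and $u=(x'\rightharpoonup z')$, the decompositions are the $y'\ge y$ with $x'\rightharpoonup y'\rightharpoonup z'$. They form a linear order containing $z'$, so $\mathbb D$ is associative.

For $s=(0\rightharpoonup2\rightharpoonup4)$ and $u=(1\rightharpoonup4)$, this order consists of $4$ and the rationals strictly between $2$ and $3$. It has no initial object. Thus associativity does not require the universal factorizations used in [2].

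**Example 4.4 (Theorem 3.6 needs monic matches).** Let $\mathbb D_0=\mathbf{FinSet}\times\{0,1,2\}$, with the second factor discrete. For $i\le j$, a rule from $(A,i)$ to $(B,j)$ is a bijection $A\to B$. When $(i,j)=(0,1)$, it also carries an ordered pair of distinct marked points. Squares are commutative squares preserving marks. Rules compose as bijections, and composites of type $(0,2)$ forget the marks.

Multi-sums are disjoint unions or are empty, and pullbacks are computed on sets. A match lifts along $S$ or $T$, uniquely up to isomorphism, iff it keeps any marks distinct. Hence $\mathbb D$ is replete and satisfies (i), (ii), (iv) and (v).

Compositions are formed on disjoint unions. Their legs are therefore injective and decompose uniquely, so $\mathbb D$ is associative by Theorem 3.5. However, take the composite of rules of types $(0,1)$ and $(1,2)$. The square collapsing it to a point has no decomposition, so concurrency fails.

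In particular, Theorem 3.5 proves associativity for double categories that lack connected decompositions.

**Example 4.5 (In general, no bounded arity suffices).** Fix $n\ge4$, and let $\mathbf Z$ be the category of non-empty finite sets. Define $\mathbb D'$ by $\mathbb D'_0=\mathbf Z\times\{0,\dots,n\}$, with one rule from $(A,i)$ to $(B,j)$ whenever $i\le j$, and one square for each possible boundary. Keeping the middle object fixed gives an initial decomposition of any square. So $\mathbb D'$ is associative.

Let $\mathbb D$ retain the following rules, with all squares between them:

- those with $j\ge i+2$;
- those with $j\le i+1$ for which $|A|$ and $|B|$ have the same parity, where this parity must be even if $(i,j)=(0,1)$ and odd if $(i,j)=(n-1,n)$.

This is a replete double category. The parity constraints on a chain conflict only if it passes from $0$ to $n$ in steps of size at most one. Moreover, each object of $\mathbf Z$ is a retract of objects of both parities. So for $k<n$, every object of $\mathbb D'_k$ is a retract of an object of the full subcategory $\mathbb D_k$.

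Restriction of set-valued functors from $\mathbb D'_k$ to $\mathbb D_k$ is therefore an equivalence. It commutes with precomposition, and hence with left Kan extension along $c$. Thus it identifies convolutions and comparison maps in arities below $n$, and $\mathbb D$ is $k$-associative for all $k<n$.

Now choose rules $r_k$ in $\mathbb D$ of type $(k-1,k)$. No chain in $\mathbb D_n$ has these types, so $y(r_n)*\dots*y(r_1)$ is empty. Its binary bracketings agree with those in $\mathbb D'$, which are non-empty. Hence $\mathbb D$ is not $n$-associative.

The same argument works when $\mathbf Z$ is the indiscrete groupoid on two objects called even and odd. Matches are then monic, but $\mathbb D$ is not replete. So neither hypothesis of Theorem 3.2 can be removed.

**Example 4.6 (Theorem 3.7 needs its hypothesis on components).** Consider the categories
$$I=\{0\to1\},\qquad\Lambda=\{1\leftarrow0\to1'\},\qquad V=\{0\rightrightarrows1\}.$$
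Let $\mathbb D_0=I\sqcup\Lambda\sqcup I$. Besides the image of $U$, let $\mathbb D_1$ consist of a copy of $\Lambda$ (rules from the first summand to the second), another copy of $\Lambda$ (second to third), and a copy of $V$ (first to third). Each boundary functor into $\Lambda$ is the identity. Each one into $I$ sends $0$ to $0$ and the other objects to $1$. Axioms (i), (iv) and (v) hold, and all matches are monic.

Horizontal composition is specified by a functor $\Lambda\to V$ with $0\mapsto0$ and $1,1'\mapsto1$. If it sends the two arrows of $\Lambda$ to different arrows, all squares decompose uniquely, so the rule algebra is associative. If it sends them to the same arrow, one square has two decompositions and another has none. Yet the two rule algebras coincide, because the product uses $c$ only on objects.

### 4.3. On the conclusion

One may ask whether the crDC axioms force laws beyond coherent associativity. Coherently associative and unital multivalued compositions are described by *2-Segal sets* [11, §3.3]. We show that all of them occur, if matches are not required to be monic.

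Write $\ell(x)$ for the long edge of a simplex $x$. A simplicial map $\varphi:Y\to X$ is *CULF* if, for each edge $f$ of $Y$, every simplex of $X$ with long edge $\varphi(f)$ lifts uniquely to one with long edge $f$.

For a 2-Segal set $X$ and $a\in X_1$, put $I(a)_n=\{x\in X_{n+2}:\ell(x)=a\}$. We use one known fact: $I(a)$ is the nerve of a category, and deleting the two outer vertices defines a CULF map $I(a)\to X$. This follows by applying [12, Part I, Thm. 4.10] twice.

**Theorem 4.7.** *For every 2-Segal set $X$ there is a crDC with pairwise non-isomorphic rules $r_a$, $a\in X_1$, with the following property. The compositions of $(r_{a_n},\dots,r_{a_1})$ correspond bijectively to the simplices $x\in X_n$ with consecutive edges $a_1,\dots,a_n$. The composite rule of $x$ is $r_{\ell(x)}$, and its nested composites are given by its faces.*

*Proof.* Let $\mathbf B$ be the category of small categories $C$ equipped with a CULF map $\varphi:NC\to X$, with functors over $X$ as morphisms. For $n\ge0$, let $\mathbb D_n$ be the category of elements of $C\mapsto(NC)_n$. This defines a double category whose rules are the pairs $(C,f)$, with $f$ an arrow of $C$.

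- The functors $S$, $T$ and $c$ are discrete opfibrations. This gives (iii)–(v).
- A connected limit of categories in $\mathbf B$ is again CULF over $X$, because unique lifts are compatible. So each $\mathbb D_n$ has small connected limits. This gives (ii).
- For (i), consider a cospan $(A,p)\to(C,o)\leftarrow(B,q)$. The least subcategory of $C$ containing both images and closed under factorization belongs to $\mathbf B$. Each arrow has at most $|X_2|$ binary factorizations, so the size of this subcategory is bounded in terms of $A$, $B$ and $X$. Each component of the category of cospans thus has a weakly initial set. Join its members by zigzags and take the limit, obtaining a weakly initial object. The joint equalizer of its endomorphisms is initial, by Freyd's argument.

Let $r_a=(I(a),\iota_a)$, where $\iota_a\in X_3$ is obtained from $a$ by doubling both vertices. We claim that there is exactly one square $r_a\to(C,f)$ if $\varphi(f)=a$. Clearly there is none otherwise.

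To define the square, lift $x\in I(a)_n$ to an $(n+2)$-simplex of $NC$ with long edge $f$, and delete the outer vertices. For uniqueness, double the outer vertices of $x$. This gives an $(n+2)$-simplex of $I(a)$ with long edge $\iota_a$, whose image in $X$ and whose inner $n$-face are both $x$. Any square must send it to the lift just described.

Consequently $\mathrm{Der}(r_{a_n},\dots,r_{a_1})$ is the category of chains lying over $a_1,\dots,a_n$. It splits according to the image $x\in X_n$ of the chain. By the CULF property, the part over $x$ is isomorphic to the category of rules $(C,f)$ with $\varphi(f)=\ell(x)$. This has the initial object $r_{\ell(x)}$. Passing to subchains and composing adjacent arrows are simplicial operations, which proves the last assertion. ∎

## 5. Conclusions

### 5.1. Concluding remarks

In [1], a semantics is called compositional when it satisfies both the concurrency theorem and the associativity theorem. For monic matches and under (H), either theorem implies the other. The pullback axiom (ii) is unnecessary, while the decomposition axiom (iii) is exactly what associativity requires. For arbitrary matches, (iii) is too strong, and Theorem 3.5 gives its replacement.

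### 5.2. Related work

The fibrational notions, the synthesis construction and the correspondence between nested composites are from [1]. The convolution product and the binary case of formula (3) are due to Behr, Melliès and Zeilberger [2]. Arkor [5] relates this product to exponentials of virtual double categories.

Factoring squares through globular ones to obtain associativity goes back to Paré [4]. The idea underlies both the cylindrical decompositions of [2] and the globular decompositions of [3, §7], and Proposition 3.1 follows it. Our contributions are the converse statements, the multiplicity lemma and its consequences, and the results of Section 4.

Testing against identity rules is suggested by the close relation between rule application and rule composition in rule algebras [7]. Our $n$-ary compositions are an abstract form of Behr's tracelets [8]. Behr and Kock [6] showed that linear DPO tracelets form a decomposition space, and Theorem 4.7 goes in the opposite direction. The intervals used in its proof, and their representing property, come from Gálvez-Carrillo, Kock and Tonks [12, Part III].

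### 5.3. Future work

Two questions remain open. We do not know whether 3-associativity implies associativity for a replete double category that has rule compositions, but has neither monic matches nor axiom (iv). We also do not know which 2-Segal sets can be realized with monic matches.

## Appendix A. Deferred proofs

### A.1. Comparison of definitions

The definitions in [1, §2] have the following common form. There is a category $\mathbf K$ of cospans or lifts, with a full subcategory $\mathbf K_0$. For multi-opfibrations, $\mathbf K_0$ consists of the lifts $(\alpha,1)$; otherwise $\mathbf K_0=\mathbf K$. Each $k\in\mathbf K$ receives exactly one morphism from a specified $j(k)\in\mathbf K_0$, and that morphism is initial in $\mathbf K_0\downarrow k$.

Given $k'\to k$, initiality yields a morphism $j(k)\to j(k')$ over $k$. This makes $j(k)$ an object over $k'$, and so yields $j(k')\to j(k)$ over $k'$. Both composites are identities, again by initiality. Thus $j(k)$ is constant up to isomorphism on each component, and is initial there. The converse is immediate. The strength condition of [1] says that every object of $\mathbf K_0$ is isomorphic to such an initial object.

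### A.2. Proof of Proposition 2.4

*Ad 1.* A *linked pair* $w$ consists of rules $t_2,t_1$ and a cospan $St_2\xrightarrow{m_2}M\xleftarrow{m_1}Tt_1$. Let $\mathbf K(w)$ be the category of derivations $(\alpha_2,\alpha_1):(t_2,t_1)\to v$ equipped with a match $g:M\to Tv_1$ such that $S\alpha_2=gm_2$ and $T\alpha_1=gm_1$. Multi-sums split $\mathrm{Der}(r_2,r_1)$ into a disjoint union of such categories.

Now split $\mathbf K(w)$ according to the component of $(\alpha_1,g)$ in $\mathrm{Lift}_T(t_1,m_1)$. If that component has initial object $(t_1\to t_1',h)$, the corresponding part is $\mathbf K(w')$, where $w'$ consists of $t_2$, $t_1'$ and the cospan $(hm_2,1)$. Call this a $T$-step. An $S$-step is defined symmetrically.

Fix a component $Q$ of $\mathrm{Der}(r_2,r_1)$. Alternate $T$-steps and $S$-steps, always keeping the part that contains $Q$. After each step from the second on, one morphism of the cospan is an identity and the other is the latest residue.

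If $S$ is a multi-opfibration, the second residue is an identity. In the finitary monic case, fix an object of $Q$. The successive apexes $M$ form an ascending chain of subobjects of its middle object, so some residue after the first is invertible. Transport removes it.

In either case we reach a cospan of identities. Then $\mathbf K(w)$ is a coslice of $\mathbb D_2$, so it has an initial object and equals $Q$.

*Ad 2.* Since identity rules are inert, $\mathrm{Der}(r,U_X)$ is equivalent to the category of pairs $(\alpha:r\to v,\ g:X\to Sv)$. For $r=U_A$, this is in turn equivalent to the category of cospans under $(A,X)$. Hence multi-sums exist.

For general $r$ and $f:Sr\to X$, the equation $gf=S\alpha$ is preserved and reflected by morphisms, because matches are monic. So $\mathrm{Lift}_S(r,f)$ is a union of components of a multi-initial category, and is itself multi-initial. The argument for $T$ is symmetric. ∎
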